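\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\da}{\dagger}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\rec}{\mathcal{R}}
\newcommand{\intR}{\int_{\mathcal{R}}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A Short Proof of Hopf Bifurcation in a Thin Film Driven by an Applied Current and Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using Fourier series in time, we give a short proof of the theorem of Peres Hari, Rubinstein and Sternberg that periodic solutions bifurcate from the normal state of a current-carrying superconducting film. One application of the implicit function theorem gives the solution, its amplitude, its frequency and the error bound. No semigroup, center manifold, normal form or abstract bifurcation theorem is used. We also correct the printed error estimate, in particular to allow for singularities at the ends of the leads.
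\end{abstract}

\section{Introduction}

We study a rectangular superconducting film that carries a current between two normal leads and lies in a perpendicular magnetic field. For a strong enough current, cooling the film destabilizes the normal state in favor of a state that oscillates in time. Simulations of such films \cite{bmp} show vortices that repeatedly appear, travel across the sample and disappear.

The corresponding oscillation in a wire was explained in \cite{rsm} and \cite{rsz} as a Hopf bifurcation. The explanation rests on PT symmetry, the invariance of the equations under $x\to-x$ combined with complex conjugation. Peres Hari, Rubinstein and Sternberg extended the theory to the film in \cite[Theorem 3.2]{prs}. They estimate the nonlocal nonlinearity by the Calder\'on--Zygmund inequality, construct a center manifold, and bring the truncated flow on its symmetric part to normal form. For the persistence of the resulting cycle under the neglected terms they refer to \cite{rsz}. We know of no later proof.

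Our aim is to obtain their theorem directly. Two observations make this possible. First, by the usual continuity identity, the divergence of the supercurrent involves only the order parameter and its magnetic Laplacian. The electric potential is therefore controlled by an energy estimate. Second, the nonlinearity is exactly cubic, so after rescaling the squared amplitude $s$ and the frequency $\omega$ both enter the equation linearly. We take them as unknowns. The linearized problem then comes down to the map $(s,\omega)\mapsto sn_4+i\omega$ from $\R^2$ to $\C$, where $n_4$ is the cubic coefficient of \cite{prs}. This map is invertible exactly when $\re n_4\neq0$.

The general method is classical. Dividing by the amplitude and solving in a space of periodic functions is the approach of Joseph and Sattinger \cite{js} and of Crandall and Rabinowitz \cite{cr}. Kawanago \cite{kaw} avoids semigroups by inverting the linear part one harmonic at a time, as we do, and the squared amplitude serves as a parameter in, for example, \cite{ak}. The restriction to PT-symmetric functions comes from \cite{rsz}, and the formula for the adjoint eigenfunction from \cite{prs}. We use these ideas but no result from these papers.

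The statement in \cite{prs} needs three adjustments. A square root is missing from the amplitude. The frequency is given only to first order, which limits the time interval of the estimate. Finally, the error is measured in $H^2$, although the mixed boundary conditions permit singularities that are not in $H^2$. We prove an unconditional bound that accounts for them, and it reduces to the $H^2$ bound whenever the $H^2$ norm of the error is finite. Remarks \ref{amp} and \ref{H2} give the details.

Section 2 sets up the model, and section 3 contains the proof. In section 4 we check that the estimate supports the vortex motion law of \cite{prs}.

\section{Formulation of Problem}

Let $\rec=[-L,L]\times[-K,K]$ and $0<\delta<K$. The leads are the segments $x=\pm L$, $|y|<\delta$. For an applied field $h$ put $A_0=(-y,0)$ and
\[
\nabla_h=\nabla-ihA_0=(\partial_x+ihy,\;\partial_y),\qquad \Delta_h=\nabla_h\cdot\nabla_h .
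\]
Given the current $I\geq0$ and the temperature parameter $\Gamma$, the order parameter $\Psi$ and the real potential $\phi$, normalized by $\intR\phi=0$, satisfy
\begin{align}
&\Psi_t+i\phi\Psi=\Delta_h\Psi+(\Gamma-|\Psi|^2)\Psi&&\text{in }\rec,\label{psieqn}\\
&\Delta\phi=\nabla\cdot\im(\bar\Psi\,\nabla_h\Psi)&&\text{in }\rec,\label{phieqn}\\
&\Psi=0,\quad \phi_x=-I&&\text{on the leads},\label{bc1}\\
&n\cdot\nabla_h\Psi=0,\quad n\cdot\nabla\phi=0&&\text{on the rest of }\partial\rec.\label{bc2}
\end{align}

The boundary conditions have their usual weak meaning. Write $\norm{\cdot}$ for the norm of $L^2=L^2(\rec)$, and let $V$ consist of the $H^1$ functions that vanish on the leads. The domain $D$ of $\Delta_h$ is the set of $u\in V$ with $\Delta_hu\in L^2$ and
\begin{equation}\label{green}
\intR(\Delta_hu)\,\bar v=-\intR\nabla_hu\cdot\overline{\nabla_hv}\qquad\text{for all }v\in V.
\end{equation}
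Its norm is $\norm{u}_D=\norm{u}+\norm{\Delta_hu}$. The operator $\Delta_h$ is symmetric on $D$, and $1-\Delta_h:D\to L^2$ is an isomorphism by the Riesz representation theorem. Taking $v=u$ in \eqref{green} shows that $D$ embeds in $H^1$. Hence it embeds in $L^4$ and $L^6$, and compactly in $L^2$. The solutions we construct have $\Psi\in C(\R;D)\cap C^1(\R;L^2)$ and $\phi\in C(\R;H^1)$.

\section{Analysis of the model}

Write $\phi=I\phi^0+\tilde\phi$, where $\tilde\phi$ solves \eqref{phieqn} with zero Neumann data and $I\phi^0$ is the harmonic potential of the normal state $\Psi\equiv0$. Separation of variables gives
\[
\phi^0=-\frac{\delta x}{K}-\sum_{m\geq1}\frac{2\sin(\kappa_m\delta)}{K\kappa_m^2}\,\frac{\sinh(\kappa_mx)}{\cosh(\kappa_mL)}\cos(\kappa_my),\qquad\kappa_m=\frac{m\pi}{K},
\]
so $\phi^0$ is bounded, odd in $x$ and even in $y$. Linearizing at the normal state leads to the eigenvalue problem
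\begin{equation}\label{evp}
\mL u:=\Delta_hu-iI\phi^0u=-\lambda u,\qquad u\in D.
\end{equation}

Set $u^\da(x,y)=\bar u(-x,y)$ and $u^\star(x,y)=u(x,-y)$. The maps $u\mapsto u^\da$ and $u\mapsto\overline{u^\star}$ preserve $V$ and commute, up to sign, with each component of $\nabla_h$. So they preserve $D$ and commute with $\Delta_h$. The parities of $\phi^0$ and the symmetry of $\Delta_h$ then give
\begin{equation}\label{sym}
\mL(u^\da)=(\mL u)^\da,\qquad\intR u^\star\,\mL v=\intR(\mL u)^\star\,v\qquad(u,v\in D).
\end{equation}

Let $\lambda_1$ be an eigenvalue of least real part and $u_1$ an eigenfunction. Then $u_2:=u_1^\da$ is an eigenfunction for $\bar\lambda_1$. We are concerned with non-real $\lambda_1$, so we may take $\omega_0:=\im\lambda_1>0$. Put $\mu_k=\re\lambda_1+ik\omega_0$. The setting of \cite{prs} is that $u_1$ and $u_2$ span the center subspace, that is, the spectral subspace of the line $\re\lambda=\re\lambda_1$. The coefficient $n_4$ is defined there as a quotient with denominator $\intR u_1^\star u_1$. We need only the following part of that setting:
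\begin{equation}\tag{H}\label{H}
\begin{gathered}
\ker(\mL+\lambda_1)=\C u_1,\qquad\intR u_1^\star u_1\neq0,\\
\mu_k\text{ is not an eigenvalue of \eqref{evp} for any integer }k\neq\pm1.
\end{gathered}
\end{equation}

With $\Gamma=\re\lambda_1+\e$ and $\mL_1=\mL+\re\lambda_1$, the system \eqref{psieqn}--\eqref{bc2} becomes
\begin{equation}\label{pde}
\Psi_t=\mL_1\Psi+\e\Psi+\mN(\Psi),\qquad\mN(\Psi)=-(|\Psi|^2+i\tilde\phi)\Psi.
\end{equation}
We look for solutions $\Psi(t)=v(\omega t)$ with $v$ of period $2\pi$ and PT-symmetric:
\[
v(\theta)=\sum_{k\in\mathbb Z}\hat v_ke^{-ik\theta},\qquad\hat v_{-k}=\hat v_k^{\,\da}.
\]
Let $X$ and $Y$ be the real Banach spaces of such series with norms
\[
\norm{v}_X=\sum_k\big(\norm{\hat v_k}_D+|k|\,\norm{\hat v_k}\big),\qquad\norm{v}_Y=\sum_k\norm{\hat v_k}.
\]
Every $v\in X$ lies in $C(\R;D)\cap C^1(\R;L^2)$, and $\norm{v(\theta)}_D\leq\norm{v}_X$. Define $T:X\to Y$, $U\in X$ and $\ell:Y\to\C$ by
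\[
T=\omega_0\partial_\theta-\mL_1,\qquad U=u_1e^{-i\theta}+u_2e^{i\theta},\qquad\ell(v)=\frac{\intR u_1^\star\,\hat v_1}{\intR u_1^\star u_1}.
\]
Then $TU=0$, $\ell(U)=1$ and $\ell(U_\theta)=-i$. Let $X_0$ and $Y_0$ be the kernels of $\ell$ in $X$ and $Y$.

\begin{lemma}\label{linear}
The operator $T$ is an isomorphism from $X_0$ onto $Y_0$.
\end{lemma}

\begin{proof}
The equation $Tv=f$ reads $(\mL+\mu_k)\hat v_k=-\hat f_k$. By \eqref{sym} we need only consider $k\geq0$. Each $\mL+\mu_k:D\to L^2$ is a compact perturbation of $\Delta_h-1$, hence Fredholm of index zero. For $k\neq1$ it is invertible by \eqref{H}, and uniqueness gives $\hat v_0=\hat v_0^{\,\da}$. For $k=1$ its kernel is $\C u_1$, so its range has codimension one. By \eqref{sym} that range is the hyperplane $\{g:\intR u_1^\star g=0\}$. As $u_1$ lies outside the hyperplane, each element of the hyperplane has exactly one preimage in it.

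Thus $T$ maps $X_0$ into $Y_0$, and each $f\in Y_0$ has a unique formal preimage $v$ with $\ell(v)=0$. To see that $v\in X$, multiply the $k$th equation by $\overline{\hat v_k}$, integrate and take imaginary parts:
\[
\big(|k|\omega_0-I\norm{\phi^0}_{L^\infty}\big)\norm{\hat v_k}\leq\norm{\hat f_k}.
\]
For large $|k|$ this gives $|k|\,\norm{\hat v_k}\leq C\norm{\hat f_k}$, and the equation then gives $\norm{\Delta_h\hat v_k}\leq C\norm{\hat f_k}$. So $T:X_0\to Y_0$ is a bounded bijection.
\end{proof}

We turn to the nonlinearity. For $u,v\in D$ let $\phi[u,v]$ be the solution of
\begin{equation}\label{phiuv}
\Delta\phi[u,v]=\nabla\cdot\tfrac i2\big(u\,\overline{\nabla_hv}-\bar v\,\nabla_hu\big)
\end{equation}
with zero mean and zero Neumann data. Put $B(u,v,w)=-(u\bar v+i\phi[u,v])\,w$, so that $\mN(\Psi)=B(\Psi,\Psi,\Psi)$.

\begin{lemma}\label{cubic}
The map $B$ is bounded and real-trilinear from $X^3$ to $Y$. In particular $\mN:X\to Y$ is smooth.
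\end{lemma}

\begin{proof}
First let $u,v,w\in D$. When the divergence in \eqref{phiuv} is expanded, the two terms $\nabla_hu\cdot\overline{\nabla_hv}$ cancel, leaving
\begin{equation}\label{div}
\Delta\phi[u,v]=\tfrac i2\big(u\,\overline{\Delta_hv}-\bar v\,\Delta_hu\big).
\end{equation}
The right side has mean zero by \eqref{green}, and its $L^{4/3}$ norm is at most $C\norm{u}_D\norm{v}_D$. Since $H^1\subset L^4$, it is a bounded functional on $H^1$. By Poincar\'e's inequality and the Riesz theorem, $\phi[u,v]$ exists, is unique, and has $H^1$ norm at most $C\norm{u}_D\norm{v}_D$. Therefore
\begin{align*}
\norm{B(u,v,w)}&\leq\norm{u}_{L^6}\norm{v}_{L^6}\norm{w}_{L^6}+\norm{\phi[u,v]}_{L^4}\norm{w}_{L^4}\\
&\leq C\norm{u}_D\norm{v}_D\norm{w}_D.
\end{align*}
From \eqref{div} we also get $\phi[u^\da,v^\da]=-\phi[u,v]^\da$, so $B(u^\da,v^\da,w^\da)=B(u,v,w)^\da$. Consequently, for $u,v,w\in X$ the series
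\begin{equation}\label{conv}
B(u,v,w)=\sum_{k,l,m}B(\hat u_k,\hat v_l,\hat w_m)\,e^{-i(k-l+m)\theta}
\end{equation}
is PT-symmetric and has $Y$ norm at most $C\norm{u}_X\norm{v}_X\norm{w}_X$.
\end{proof}

By \eqref{conv}, the coefficient of $e^{-i\theta}$ in $\mN(U)$ is
\[
B(u_1,u_1,u_1)+B(u_2,u_2,u_1)+B(u_1,u_2,u_2).
\]
Writing $\phi_{jk}=\phi[u_j,u_k]$, we find that $n_4:=\ell(\mN(U))$ is the coefficient of \cite{prs}:\footnote{The equation for $\phi_{jk}$ is misprinted in \cite{prs}. It has a stray ``$=0$'', and its magnetic term has $\bar u_ju_k$ where the expansion of \eqref{phieqn} gives $u_j\bar u_k$.}
\begin{equation}\label{n4}
n_4=-\frac{\intR u_1^\star\Big[\big(|u_1|^2+2|u_2|^2\big)u_1+i(\phi_{11}+\phi_{22})u_1+i\phi_{12}u_2\Big]}{\intR u_1^\star u_1}.
\end{equation}

\medskip\noindent\textbf{Construction of the periodic state.}
Assume $\re n_4<0$. For $s>0$ and $w\in X_0$, the function
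\begin{equation}\label{ansatz}
\Psi(t)=\sqrt s\,(U+w)(\omega t)
\end{equation}
solves \eqref{pde} provided that
\[
F(w,s,\omega,\e):=(\omega\partial_\theta-\mL_1-\e)(U+w)-s\,\mN(U+w)=0.
\]
By Lemma \ref{cubic} the map $F:X_0\times\R^3\to Y$ is smooth. It vanishes at $(0,0,\omega_0,0)$, and its derivative there with respect to $(w,s,\omega)$ is
\[
M(w',s',\omega')=Tw'-s'\mN(U)+\omega'U_\theta.
\]
By Lemma \ref{linear}, the equation $M(w',s',\omega')=f$ is equivalent to
\begin{equation}\label{key}
-s'n_4-i\omega'=\ell(f),\qquad w'=T^{-1}\big(f+s'\mN(U)-\omega'U_\theta\big).
\end{equation}
Since $\re n_4\neq0$, the first equation has a unique real solution $(s',\omega')$. Hence $M$ is an isomorphism. The implicit function theorem shows that the zeros of $F$ near $(0,0,\omega_0,0)$ form a smooth curve $(w_\e,s_\e,\omega_\e,\e)$.

Differentiating $F=0$ along this curve at $\e=0$ gives \eqref{key} with $f=U$, so $-s'n_4-i\omega'=1$. Thus
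\begin{equation}\label{expand}
s_\e=\frac{\e}{|\re n_4|}+O(\e^2),\qquad\omega_\e=\omega_0+\gamma\e+O(\e^2),\qquad\norm{w_\e}_X=O(\e),
\end{equation}
where $\gamma=\im n_4/\re n_4$. For small $\e>0$ we have $s_\e>0$, and \eqref{ansatz} defines a solution $\psi_\e$, with potential $\phi_\e=I\phi^0+\phi[\psi_\e,\psi_\e]$. Its minimal period is $2\pi/\omega_\e$, because $\ell(U+w_\e)=1$ shows that its first harmonic is nonzero. Set
\begin{equation}\label{adef}
\xi=\Big(\frac{\e}{|\re n_4|}\Big)^{1/2},\qquad a^\e(t)=\xi e^{-i\omega_\e t},\qquad E_\e=\psi_\e-\big(a^\e u_1+\overline{a^\e}\,u_1^\da\big).
\end{equation}
Then $E_\e(t)$ is the value at $\omega_\e t$ of $(\sqrt{s_\e}-\xi)U+\sqrt{s_\e}\,w_\e$, and \eqref{expand} yields
\begin{equation}\label{Dest}
\norm{E_\e(t)}_D\leq C\e^{3/2}\qquad\text{for all }t\in\R.
\end{equation}

There are no other small symmetric cycles nearby. Indeed, suppose that $v(\omega t)$ solves \eqref{pde}, where $0\neq v\in X$ and $\eta:=\norm{v}_X+|\omega-\omega_0|+|\e|$ is small. After a time shift, $\rho:=\ell(v)$ is real and nonnegative. Then $W=v-\rho U$ lies in $X_0$ and $TW=\e v-(\omega-\omega_0)v_\theta+\mN(v)$. The two lemmas give $\norm{W}_X\leq C\eta(\rho+\norm{W}_X)$, and so $\norm{W}_X\leq2C\eta\rho$. Hence $\rho>0$, and $(W/\rho,\rho^2,\omega,\e)$ is a zero of $F$ close to $(0,0,\omega_0,0)$. It lies on our curve, and $s_\e=\rho^2>0$ forces $\e>0$.

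\medskip\noindent\textbf{The estimate in Sobolev norms.}
The bifurcation argument is complete, and it remains only to compare the norm of $D$ with that of $H^2$. Let $P_1,\dots,P_4$ be the endpoints $(\pm L,\pm\delta)$ of the leads. Take polar coordinates $(r_j,\vartheta_j)$ at $P_j$, with $\vartheta_j\in[0,\pi]$ measured from the lead, and put $S_j=r_j^{1/2}\sin(\vartheta_j/2)$. This function is continuous on $\rec$ and smooth except at $P_j$, near which it is not in $H^2$.

\begin{lemma}\label{reg}
For each $u\in D$ there are unique numbers $c_j(u)$ such that $u-\sum c_j(u)S_j\in H^2(\rec)$, and
\[
\Big\|u-\sum c_j(u)S_j\Big\|_{H^2(\rec)}+\sum|c_j(u)|\leq C\norm{u}_D.
\]
\end{lemma}

\begin{proof}
For $h=0$ the decomposition is the standard regularity theorem for the mixed problem in a polygon \cite[Theorem 2.4.3]{gr}. Each Dirichlet--Neumann junction of angle $\pi$ contributes one singular function, and the Neumann right angles contribute none. The bound follows from the closed graph theorem.

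A change of gauge reduces the general case to this one. With $p=1-x^2/L^2$ and $q=1-y^2/K^2$, let
\[
\chi=xy\Big(\frac p2+\frac{p^2q}{4(p+q)}\Big).
\]
The last fraction is homogeneous of degree two in $p,q\geq0$, so $\chi\in W^{2,\infty}$. On $x=\pm L$ we have $\chi=0$ and $\chi_x=-y$, and on $y=\pm K$ we have $\chi_y=0$. Thus $A=A_0-\nabla\chi$ is Lipschitz and tangent to $\partial\rec$. By \eqref{green} and an integration by parts, $z=e^{-ih\chi}u$ belongs to the space $D$ for $h=0$, with
\[
\Delta z=e^{-ih\chi}\Delta_hu+2ihA\cdot\nabla z+(ih\nabla\cdot A+h^2|A|^2)z.
\]
In particular $\norm{\Delta z}\leq C\norm{u}_D$. Let $c_j$ be the coefficients of $z$ and write
\[
u-\sum c_jS_j=e^{ih\chi}\Big(z-\sum c_jS_j\Big)+\sum c_j(e^{ih\chi}-1)S_j.
\]
Multiplication by $e^{ih\chi}$ is bounded on $H^2$. Since $\chi(P_j)=0$, the second derivatives of $(e^{ih\chi}-1)S_j$ are $O(r_j^{-1/2})$, so these functions lie in $H^2$.
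\end{proof}

Applying Lemma \ref{reg} to \eqref{Dest}, we have proved the following.

\begin{thm}\label{main}
Let $K,L,\delta,h,I$ be such that $\im\lambda_1\neq0$, \eqref{H} holds and $\re n_4<0$. There are $\e_0,C>0$ such that for $0<\e<\e_0$ and $\Gamma=\re\lambda_1+\e$, the system \eqref{psieqn}--\eqref{bc2} has a PT-symmetric solution $(\psi_\e,\phi_\e)$ of minimal period $2\pi/\omega_\e$, where
\[
\omega_\e=\im\lambda_1+\frac{\im n_4}{\re n_4}\,\e+O(\e^2).
\]
With $a^\e$ and $E_\e$ as in \eqref{adef}, at every time $t$
\begin{equation}\label{full}
\norm{E_\e}_D+\Big\|E_\e-\sum c_j(E_\e)S_j\Big\|_{H^2(\rec)}+\sum|c_j(E_\e)|\leq C\e^{3/2}.
\end{equation}
In particular, $E_\e=O(\e^{3/2})$ in $L^\infty(\rec)$, and in $H^2$ outside any fixed neighborhood of the four points $P_j$. On the whole rectangle,
\begin{equation}\label{psiest}
\Big\|\psi_\e-\Big(a^\e(t)u_1+\overline{a^\e(t)}\,u_1^\da\Big)\Big\|_{H^2(\rec)}\leq C\e^{3/2}
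\end{equation}
whenever the left side is finite.

The bifurcation is supercritical. Up to time shifts, the $\psi_\e$ are the only nonzero solutions $v(\omega t)$ with $\norm{v}_X+|\omega-\omega_0|+|\e|$ sufficiently small, and there are none with $\e\leq0$.
\end{thm}

\begin{rmrk}\label{amp}
In \cite{prs} the modulus of $a^\e$ is printed as $\e^{1/2}/|\re n_4|$. The amplitude equation derived there, $\dot a=(\e-i\omega_0)a+n_4|a|^2a$, gives the value $\xi$ of \eqref{adef}. The frequency is printed as $\omega_0+\gamma\e$. Using it in place of $\omega_\e$ changes $a^\e(t)$ by $O(\e^{5/2}|t|)$. So with that frequency \eqref{full} and \eqref{psiest} hold for $|t|\leq1/\e$, and in particular over a full period. They cannot hold for all $t$ unless the two frequencies coincide, because the phases drift apart.
\end{rmrk}

\begin{rmrk}\label{H2}
The argument of \cite{prs} takes $H^2(\rec)$ as phase space, and so presupposes that $u_1$ and $\psi_\e(t)$ belong to it. Whenever they do, all $c_j(E_\e)$ vanish and \eqref{psiest} is the estimate of \cite{prs}. However, $D$ is not contained in $H^2(\rec)$: it contains $e^{ih\chi}\zeta(r_j)S_j$ for any smooth cutoff $\zeta$ of small support that equals $1$ near $0$. If $E_\e(t)\in H^2(\rec)$ for all $t$ and all small $\e$, then the third harmonic of \eqref{key} with $f=U$ forces
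\[
c_j\big((\mL+\mu_3)^{-1}B(u_1,u_2,u_1)\big)=0,\qquad j=1,\dots,4.
\]
These identities are not established in \cite{prs}. We do not expect them to hold in general, though we have not proved that they fail. For this reason we do not assert that the left side of \eqref{psiest} is always finite, and \eqref{full} is the unconditional form of the estimate.
\end{rmrk}

\section{Vortex formation}

The motion law for kinematic vortices in \cite{prs} is read off from the leading term of $\psi_\e$. The $L^\infty$ bound transfers it to the zeros of $\psi_\e$ itself; compare the treatment of phase slip centers in \cite{rsz}. Write $u_1(0,y)=g(y)e^{i\beta(y)}$ with $g\geq0$. By PT symmetry $\psi_\e$ is real on the center line $x=0$, and Theorem \ref{main} gives a constant $C_1$ with
\[
\Big|\frac{\psi_\e(0,y,t)}{2\xi}-g(y)\cos\big(\omega_\e t-\beta(y)\big)\Big|\leq C_1\e .
\]
Fix $y$ with $g(y)>C_1\e$. Every zero of $t\mapsto\psi_\e(0,y,t)$ must then lie in one of the intervals
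\[
\Big|\omega_\e t-\beta(y)-\frac\pi2-n\pi\Big|\leq\arcsin\frac{C_1\e}{g(y)},\qquad n\in\mathbb Z.
\]
By the intermediate value theorem, each of these intervals contains a zero. Thus the law $\omega_\e t=\beta(y)+\pi/2+n\pi$ holds with error $O(\e)$ wherever $g$ is bounded away from zero.

\section{Discussion}

A center manifold describes all small solutions, which is much more than is needed to find one cycle. In a space of periodic functions, the normal form calculation becomes the extraction of one Fourier coefficient, \eqref{n4}. No terms are discarded, so no persistence argument is needed. The single complex equation in \eqref{key} gives the invertibility of the linearization, the direction of bifurcation and the frequency shift.

The method does not address the stability of the cycle, which is discussed in a remark in \cite{prs} but is not part of the theorem there. As in that paper, the conditions on $\lambda_1$ and $n_4$ are hypotheses, and the evidence that they hold for particular films is numerical.

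\end{document}
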